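\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\bbbc{{\mathbb C}}
\def\bbbp{{\mathbb P}}
\def\dbar{{\bar\partial}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sit}[theorem]{}

\begin{document}

\title{Contact Singularities and Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campana and Flenner proved that the punctured neighbourhood of a
normal isolated singular point carries no holomorphic contact form.
We prove this by integrating by parts on the links of the
singularity. Neither resolution of singularities nor Hodge theory is
used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,0)$ be a germ of a normal complex space of dimension
$n=2r+1$. Following Campana and Flenner \cite{CF}, it is called a
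{\em contact singularity} if its regular part carries a holomorphic
1-form $\eta$ for which $\eta\wedge(d\eta)^r$ vanishes nowhere. Their
main result \cite[3.5]{CF} says that {\em a non-smooth contact
singularity is never isolated}. We give an elementary proof of this
theorem, see \ref{contact}.

As in \cite{CF}, the point is to rule out a holomorphic vector field
$\delta$ on $V\setminus\{0\}$ with $\langle\delta,\eta\rangle=1$. Our
tool is the seminorm
$$
\|\xi\|^2=\int i\,\xi\wedge\bar\xi\wedge
(i\partial\dbar\log|z|^2)^{n-1}
$$
on $(1,0)$-forms near $0$, where $V\subseteq\bbbc^N$. An integration
by parts shows that for $n\ge3$ every holomorphic 1-form has finite
seminorm. A second one shows that, if $\delta$ exists, the seminorm
of $\partial\log|z|^2$ is at most a constant times that of $\eta$.
But the former is infinite, by Lelong's classical lower bound for the
volume of an analytic set in a ball. This bound is the only result we
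quote beyond calculus on manifolds and the Riemann extension theorem
for functions on normal spaces.

The earlier proofs work on a resolution of $V$. The one in \cite{CF}
uses the extension theorems for differential forms of van Straten and
Steenbrink \cite{SSt} and Flenner \cite{Fle} (cf.\ also Ohsawa
\cite{Ohs}), the rationality of $(V,0)$, the mixed Hodge structure of
the exceptional divisor, and equivariant resolution. For 1-forms,
Graf \cite{Gra}, together with \cite[3.1]{GK}, gave a shorter proof
of the extension theorem, which rests on resolution, a negativity
lemma and Bogomolov--Sommese vanishing. For algebraic varieties with
rational singularities, \'Smiech \cite[2.6, 2.7]{Smi} obtained the
stronger result that the singular strata have even codimension, by
applying Kaledin's stratification theorem \cite{Kal} to the
symplectization. None of these results is needed below. In particular
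the theorem \cite[2.1]{CF} on $p$-forms on rational singularities is
bypassed; we neither use nor reprove it.

Section 2 contains the two integrations by parts, which apply to any
1-form and any vector field. Their classical models are named in
\ref{sources}. Contact forms enter only in Section 3.

\section{Differential forms and vector fields on isolated
singularities}

The argument is best seen first on the cone $V\subseteq\bbbc^N$ over
a projective manifold $E$ of dimension $n-1\ge1$. Put
$\theta=-i\partial\log|z|^2$ and let $\delta$ be the Euler field.
Suppose that $\eta$ is a $\bbbc^*$-invariant holomorphic 1-form on
$V\setminus\{0\}$ with $\langle\delta,\eta\rangle=1$. Then
$\theta+i\eta$ descends to a $(1,0)$-form on $E$, and
$\dbar(\theta+i\eta)$ is the Fubini--Study form. By Stokes' theorem
$E$ has volume zero, which is absurd. This is Atiyah's obstruction to
holomorphic connections \cite{Ati}. In general there is no quotient
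$E$, and we integrate over the links instead. This leads to the
following statement.

\begin{theorem}\label{pairing}
Let $(V,0)$ be a non-smooth normal isolated singularity of dimension
$n\ge3$. Let $\eta$ be a holomorphic 1-form and $\delta$ a
holomorphic vector field on $U:=V\setminus\{0\}$. Then the function
$\langle\delta,\eta\rangle$, which extends holomorphically to $V$ by
normality, vanishes at $0$.
\end{theorem}

We begin with notation and some standard facts.

\begin{sit}\label{setup}
After shrinking and rescaling, $V$ is a closed analytic subset of
pure dimension $n$ in an open neighbourhood of the closed unit ball
of $\bbbc^N$, and $U$ is smooth. On $U$ put
$$
u:=\log|z|^2,\qquad \theta:=-i\partial u,\qquad
\omega:=d\theta=\dbar\theta=i\partial\dbar u .
$$
The closed $(1,1)$-form $\omega$ is the pull-back of the
Fubini--Study form of $\bbbp^{N-1}$, so it is semipositive. So is
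$du\wedge\theta=i\theta\wedge\bar\theta$.

By Sard's theorem almost all real numbers are regular values of $u$.
The letters $s<t<0$ will always denote such values. The link
$L_t:=\{u=t\}$ is a compact manifold without boundary, which we
orient as the boundary of $\{u\le t\}$. The shell
$U_{s,t}:=\{s\le u\le t\}$ is a compact submanifold of $U$ with
boundary $L_t-L_s$. For smooth forms $\alpha$ and $\psi$ on $U$ of
degrees $2n-3$ and $2n-1$ we have
\begin{align}
\int_{L_t}\theta\wedge d\alpha&=\int_{L_t}\omega\wedge\alpha,
\label{stokes}\\
\int_{U_{s,t}}du\wedge\psi&=\int_s^t\Big(\int_{L_\tau}\psi\Big)d\tau.
\label{fubini}
\end{align}
The first formula is Stokes' theorem for $\theta\wedge\alpha$. The
second is Fubini's theorem on the open set where $du\ne0$; outside
this set $du\wedge\psi=0$.

If $\xi$ is a $(p,0)$-form, the product of $i^{p^2}\xi\wedge\bar\xi$
with $n-p$ semipositive $(1,1)$-forms is a non-negative form of top
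degree. Indeed, at a given point each of these $n-p$ factors is a sum
of terms $i\lambda\wedge\bar\lambda$ with $\lambda$ of type $(1,0)$.
Taking one factor to be $du\wedge\theta$ and the others to be
$\omega$, we get
\begin{equation}\label{pos}
\int_{L_t}\theta\wedge i^{p^2}\xi\wedge\bar\xi\wedge\omega^{n-1-p}\ge0
\qquad(0\le p\le n-1).
\end{equation}
Taking all factors to be $\omega$, we see that
$$
(\xi,\zeta)_{s,t}:=\int_{U_{s,t}}i\,\xi\wedge\bar\zeta\wedge\omega^{n-1}
$$
is a positive semidefinite hermitian form on smooth $(1,0)$-forms.
Its seminorm is denoted by $\|\cdot\|_{s,t}$. Since
$i\xi\wedge\bar\theta=\dbar u\wedge\xi$ and
$\partial u\wedge\xi\wedge\omega^{n-1}=0$, formula \eqref{fubini}
gives
\begin{equation}\label{slice}
(\xi,\theta)_{s,t}
=\int_s^t\Big(\int_{L_\tau}\xi\wedge\omega^{n-1}\Big)d\tau .
\end{equation}
\end{sit}

{\em Lelong's inequality} (see e.g.\ \cite[\S15]{Chi}) states that a
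closed analytic subset of pure dimension $n$ in a ball of radius
$\rho$ in $\bbbc^N$, passing through the centre, has euclidean
$2n$-volume at least $\pi^n\rho^{2n}/n!$. Part (a) of the next lemma
puts it in the form we need. Part (b) expresses the familiar fact
that vector fields vanish at an isolated singular point.

\begin{lemma}\label{standard}
In the situation of \ref{pairing} and \ref{setup}:

{\em (a)} $\|\theta\|_{s,t}^2\ge(2\pi)^n(t-s)$.

{\em (b)} The function $h:=\langle\delta,\theta\rangle$ is bounded on
$\{u\le0\}$.
\end{lemma}

\begin{proof}
(a) Put $m(t):=\int_{L_t}\theta\wedge\omega^{n-1}$, which is
non-negative by \eqref{pos}. The form
$\theta_0:=e^u\theta=-i\partial|z|^2$ satisfies
$\theta_0\wedge(d\theta_0)^{n-1}=e^{nu}\theta\wedge\omega^{n-1}$, and
$(d\theta_0)^n$ is $2^nn!$ times the euclidean volume form of $U$. By
Stokes' theorem
$$
e^{nt}m(t)\ge e^{nt}m(t)-e^{ns}m(s)=2^nn!\,\vol(U_{s,t}).
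$$
Letting $s\to-\infty$ and using Lelong's inequality with
$\rho^2=e^t$, we get $m(t)\ge(2\pi)^n$. Now apply \eqref{slice} with
$\xi=\theta$.

(b) By normality the functions $\delta(z_j)$ extend to $V$, so near
$0$ they are restrictions of holomorphic functions $a_j$ on an open
subset of $\bbbc^N$. The vector field
$\sum a_j\,\partial/\partial z_j$ is tangent to the dense subset $U$
of $V$, hence preserves the ideal sheaf of $V$. Its local flow
$\varphi_\tau$ therefore induces isomorphisms
$(V,0)\cong(V,\varphi_\tau(0))$. As $0$ is singular and all other
points are smooth, $\varphi_\tau(0)=0$. Thus $a_j(0)=0$ for all $j$,
and $h=-i\sum\bar z_ja_j/|z|^2$ is bounded near $0$. This suffices,
since the shells are compact.
\end{proof}

The two integrations by parts come next. The first bounds the
seminorm of $\eta$ independently of $s$.

\begin{lemma}\label{finite}
If $n\ge3$, every holomorphic 1-form $\eta$ on $U$ satisfies
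$$
\|\eta\|_{s,t}^2\le b(t):=
\int_{L_t}\theta\wedge i\eta\wedge\bar\eta\wedge\omega^{n-2}.
$$
\end{lemma}

\begin{proof}
As $d\eta$ has type $(2,0)$, the form
$\theta\wedge d\eta\wedge\omega^{n-2}$ has type $(n+1,n-2)$ and
vanishes, as does its conjugate. Since $i\theta=du+i\bar\theta$, the
Leibniz rule gives
$$
d(\theta\wedge i\eta\wedge\bar\eta\wedge\omega^{n-2})
=i\eta\wedge\bar\eta\wedge\omega^{n-1}
+du\wedge\eta\wedge d\bar\eta\wedge\omega^{n-2}.
$$
Integrating over $U_{s,t}$ and using \eqref{fubini}, we obtain
$$
b(t)=b(s)+\|\eta\|_{s,t}^2+
\int_s^t\Big(\int_{L_\tau}\eta\wedge d\bar\eta\wedge\omega^{n-2}\Big)d\tau .
$$
Here $b(s)\ge0$ by \eqref{pos} with $p=1$. Because $n\ge3$, we may
apply \eqref{stokes} to
$\alpha=\eta\wedge d\bar\eta\wedge\omega^{n-3}$. For regular values
$\tau$ this gives
$$
\int_{L_\tau}\eta\wedge d\bar\eta\wedge\omega^{n-2}
=\int_{L_\tau}\theta\wedge d\eta\wedge d\bar\eta\wedge\omega^{n-3},
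$$
which is non-negative by \eqref{pos} with $p=2$. The lemma follows.
\end{proof}

\begin{lemma}\label{compare}
Let $\eta$ be a holomorphic 1-form and $\delta$ a holomorphic vector
field on $U$ with $\langle\delta,\eta\rangle=1$, and let
$h=\langle\delta,\theta\rangle$. Then
$$
\|\theta\|_{s,t}\le n\,\|h\eta\|_{s,t}.
$$
\end{lemma}

\begin{proof}
As $\delta$ is holomorphic, the contraction $\iota_\delta$
anticommutes with $\dbar$, and so
$\iota_\delta\omega=\iota_\delta\dbar\theta=-\dbar h$. The form
$\eta\wedge\theta\wedge\omega^{n-1}$ has type $(n+1,n-1)$ and
vanishes. Contracting it with $\delta$ gives
$$
\theta\wedge\omega^{n-1}=h\eta\wedge\omega^{n-1}
+(n-1)\,\theta\wedge\dbar h\wedge\eta\wedge\omega^{n-2}.
$$
Put $\alpha:=h\eta\wedge\omega^{n-2}$. Then
$\dbar\alpha=\dbar h\wedge\eta\wedge\omega^{n-2}$, while
$\theta\wedge\partial\alpha$ has type $(n+1,n-2)$ and vanishes. So
the right hand side above equals
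$\omega\wedge\alpha+(n-1)\,\theta\wedge d\alpha$. By \eqref{stokes},
for all regular values $\tau<0$,
$$
\int_{L_\tau}\theta\wedge\omega^{n-1}
=n\int_{L_\tau}h\eta\wedge\omega^{n-1}.
$$
By \eqref{slice} this yields
$\|\theta\|_{s,t}^2=n\,(h\eta,\theta)_{s,t}$, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of \ref{pairing}]
Suppose that $\langle\delta,\eta\rangle$ does not vanish at $0$.
Shrinking $V$ and dividing $\eta$ by this function, we may assume
that $\langle\delta,\eta\rangle=1$ and that $V$ is as in \ref{setup}.
By \ref{standard}~(b) there is a constant $C$ with $|h|\le C$ on
$\{u\le0\}$. Now \ref{standard}~(a), \ref{compare} and \ref{finite}
give
$$
(2\pi)^n(t-s)\le\|\theta\|_{s,t}^2\le n^2C^2\,\|\eta\|_{s,t}^2
\le n^2C^2\,b(t).
$$
For fixed $t$ and $s\to-\infty$ this is a contradiction.
\end{proof}

\begin{remark}\label{sources}
The proof of \ref{finite} is a computation of Lelong--Jensen type for
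the positive plurisubharmonic form $i\eta\wedge\bar\eta$; compare
Skoda \cite{Sko} and Demailly \cite{Dem}. Its last step transfers to
the link the usual proof that holomorphic forms on a compact K\"ahler
manifold are closed. The use of the identity
$\iota_\delta\omega=-\dbar h$ in \ref{compare} is borrowed from the
study of holomorphic vector fields on compact manifolds; see Bott
\cite{Bot} and Carrell and Lieberman \cite{CL}.
\end{remark}

\begin{remark}
If the tangent sheaf of $V$ is free, a basis vector $\delta$ and the
corresponding member $\eta$ of the dual basis satisfy
$\langle\delta,\eta\rangle=1$. Thus \ref{pairing} also recovers the
Zariski--Lipman conjecture for normal isolated singularities of
dimension $\ge3$, a case due to van Straten and Steenbrink
\cite{SSt}.
\end{remark}

\section{Contact singularities}

It remains to apply \ref{pairing} to the Reeb vector field of a
contact form. This choice of vector field is the one made in
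\cite{CF}.

\begin{theorem}[{Campana--Flenner \cite[3.5]{CF}}]\label{contact}
Let $(V,0)$ be a germ of a normal complex space of dimension $2r+1$
such that $U=V\setminus\{0\}$ is smooth. If there is a holomorphic
1-form $\eta$ on $U$ for which $\eta\wedge(d\eta)^r$ vanishes
nowhere, then $V$ is smooth at $0$.
\end{theorem}

\begin{proof}
Normal curves are smooth, so we may assume that $2r+1\ge3$. Since
$\Omega:=\eta\wedge(d\eta)^r$ is a nowhere vanishing holomorphic
$(2r+1)$-form, there is a unique holomorphic vector field $\delta$ on
$U$ with $\iota_\delta\Omega=(d\eta)^r$. Contracting the equation
$\eta\wedge\Omega=0$ with $\delta$ gives
$$
\langle\delta,\eta\rangle\,\Omega=\eta\wedge\iota_\delta\Omega=\Omega .
$$
Hence $\langle\delta,\eta\rangle=1$ on $U$. By \ref{pairing} the
point $0$ cannot be singular.
\end{proof}

\end{document}
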